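\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{Beyond Matrix Factorization: Sharp Maximum Error Bounds for Differentially Private Continual Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The most accurate known algorithms for continual counting under Gaussian differential privacy (GDP) add Gaussian noise shaped by a matrix factorization. We show that this approach is not optimal for the expected maximum error, and we determine the optimum over all mechanisms when there are many counters. For $d$ counters, $n$ time steps and $\mu$-GDP, let $T=n\mu/\sqrt d$. As $d$ and $T$ tend to infinity, at any rates, the optimal error is
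\[
(\kappa+o(1))\,\frac{\sqrt d}{\mu}\,\log^{3/2}(T).
\]
The absolute constant $\kappa$ is given by a Dirichlet eigenvalue problem and satisfies $0.096\le\kappa<\sqrt2/\pi$. In contrast, we prove that the best Gaussian noise has error
\[
(1+o(1))\,\frac{\sqrt d}{\mu}\cdot\frac{\log(n)}{\pi}\sqrt{2\log(nd)},
\]
which can be larger by an unbounded factor. An explicit mechanism beats this leading term even for a single counter. The eigenvalue also gives the exact asymptotic error of every fixed workload of full row rank as $d\to\infty$. For example, the optimal maximum error for $d$ sums over a large dataset is $(\pi+o(1))\sqrt d/\mu$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{matrix mechanism}~\cite{LMHMR} answers a workload $A=LR$ of linear queries by releasing $L(Rx+z)$, where $z$ is Gaussian. In \emph{continual counting}~\cite{DNPR,CSS} the workload is the $n\times n$ lower-triangular all-ones matrix $M_n$. A sequence of works~\cite{FHU,HUU,DMPST} has optimized its factorizations. Henzinger, Kalinin and Upadhyay~\cite{HKU} located the optimal factorization cost $\gamma_2(M_n)$ between $\frac{\log(n)}\pi+0.701$ and $\frac{\log(n)}\pi+0.846$, up to $o(1)$. These results compare factorizations with one another. We study the question behind them: how accurate can any private counter be, and do factorizations attain that accuracy?

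A stream is a matrix $x\in[-1,1]^{n\times d}$ whose row $x_t$ arrives at time $t$. It is fixed in advance. Two streams are \emph{neighbors} if one is obtained from the other by setting a row to zero. We use $\mu$-Gaussian differential privacy (Definition~\ref{def:gdp}) and the \emph{expected maximum error}
\[
\Err(\mathcal M):=\sup_x\ \E\norm{\mathcal M(x)-M_nx}_\infty ,
\]
where $\norm\cdot_\infty$ is the largest absolute entry. In the MaxSE metric of~\cite{HKU}, the maximum is outside the expectation. Placing it inside controls the error at every stopping time, including one that depends on the outputs. Let $\opt(n,d,\mu)$ be the infimum of $\Err(\mathcal M)$ over all $\mu$-GDP mechanisms. Our lower bounds allow the mechanism to see the whole stream, and our mechanisms are online.

The role of $\gamma_2$ is taken by the following quantity. A \emph{workload} is a matrix $A\in[-1,1]^{k\times N}$ of rank $k$. We write $v_1,\dots,v_N$ for its columns and $\partial_v$ for the derivative along $v$.

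\begin{definition}\label{def:Gamma}
For a probability vector $q\in\R^N$ with positive entries, let
\[
\mathcal E(q):=\min\Big\{4\sum_{c=1}^Nq_c\int(\partial_{v_c}\psi)^2\ :\ \psi\in H_0^1\big((-1,1)^k\big),\ \int\psi^2=1\Big\}.
\]
Set $\Gamma(A):=\sup_q\sqrt{\mathcal E(q)}$ and $\displaystyle\kappa:=\inf_{b\ge2}\ \Gamma(M_b)/\log^{3/2}(b)$.
\end{definition}

Thus $\mathcal E(q)$ is the principal Dirichlet eigenvalue of $-4\sum_cq_c\partial_{v_c}^2$ on the cube. Logarithms are natural.

\begin{theorem}[Main Result]\label{thm:main}
Fix $\mu>0$ and let $T=n\mu/\sqrt d$. If $d\to\infty$ and $T\to\infty$, then
\[
\opt(n,d,\mu)=(\kappa+o(1))\,\frac{\sqrt d}{\mu}\,\log^{3/2}(T).
\]
Moreover, $0.096\le\kappa<\sqrt2/\pi$.
\end{theorem}

A \emph{Gaussian mechanism} adds to $M_nx$ a centered Gaussian matrix that does not depend on $x$. Arbitrary correlations across times and counters are allowed, so this class contains every matrix mechanism.

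\begin{theorem}[The limit of factorization]\label{thm:gauss}
As $n\to\infty$, uniformly in $d$ and $\mu$, the least error of a $\mu$-GDP Gaussian mechanism is
\[
(1+o(1))\,\frac{\sqrt d}{\mu}\cdot\frac{\log(n)}\pi\sqrt{2\log(nd)}.
\]
\end{theorem}

For one counter this is $(\sqrt2/\pi+o(1))\log^{3/2}(n)/\mu$. That bound can also be beaten.

\begin{theorem}[Few counters]\label{thm:few}
There is a constant $\kappa_1<\sqrt2/\pi$ and an explicit $\mu$-GDP mechanism, running in expected time $O(nd)$, whose error is at most
$(\kappa_1+o(1))\frac{\sqrt d}\mu\log^{3/2}(n)$
whenever $n\to\infty$ and $\log d=o(\log n)$. This includes $d=1$.
\end{theorem}

Our method is not specific to counting. Given a workload $A$, let the input consist of $NB$ rows in $[-1,1]^d$, split into $N$ groups of $B$ rows. Let $S\in\R^{N\times d}$ be the matrix of group sums. The task is to release $AS$, with neighbors and error defined as above.

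\begin{theorem}[Fixed workloads]\label{thm:workload}
Fix $A$ and $\mu$. If $d\to\infty$ and $B/\sqrt d\to\infty$, then the least error of a $\mu$-GDP mechanism for releasing $AS$ is $(\Gamma(A)+o(1))\sqrt d/\mu$.
\end{theorem}

We do not obtain a closed form for $\kappa$, and we do not determine the optimal constant for bounded $d$. The gap $\sqrt2/\pi-\kappa_1$ given by our proof is extremely small, so Theorem~\ref{thm:few} is a separation and not a practical improvement.

\subsection*{Comparison with prior work for continual counting}
The upper bound in Theorem~\ref{thm:gauss} is attained by the square root factorization~\cite{FHU} and by its normalized version~\cite{HKU}. To our knowledge it was the best leading term known under GDP. For one counter, Bairaktari, Dahl and Larsen~\cite{BDL} proved that error of order $\log^{3/2}(n)$ is necessary. Harrison and Leeman~\cite{HL} then found the order of the error in all regimes of $(\varepsilon,\delta)$-differential privacy. These lower bounds hold up to constant factors, so they do not decide whether factorization has the right leading term.

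\begin{table}[t]
\centering
\caption{Expected maximum error in units of $\sqrt d/\mu$, omitting factors $1+o(1)$.}
\label{tab:results}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & Mechanisms & Lower bound & Upper bound\\ \hline
Binary tree~\cite{DNPR,CSS} & Gaussian & $-$ & $O(\log(n)\sqrt{\log(nd)})$\\ \hline
Factorizations~\cite{FHU,HKU} & Gaussian & $-$ & $\frac{\log(n)}\pi\sqrt{2\log(nd)}$\\ \hline
\cite{BDL,HL}, $d=1$ & all & $\Omega(\log^{3/2}(n))$ & $-$\\ \hline
Theorem~\ref{thm:gauss} & Gaussian & $\frac{\log(n)}\pi\sqrt{2\log(nd)}$ & $-$\\ \hline
Theorem~\ref{thm:few}, $d=n^{o(1)}$ & all & $-$ & $\kappa_1\log^{3/2}(n)$\\ \hline
Theorem~\ref{thm:main}, $d\to\infty$ & all & $\kappa\log^{3/2}(T)$ & $\kappa\log^{3/2}(T)$\\ \hline
\end{tabular}
\end{table}

Theorems~\ref{thm:main}--\ref{thm:few} show that it does not, for any number of counters with $T\to\infty$ (Table~\ref{tab:results}). When $d=n$, every Gaussian mechanism is asymptotically more than $4$ times worse than optimal. Batching the stream into $T$ steps before factorizing helps, but it still loses the factor
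\[
\frac{\sqrt2}{\pi\kappa}\sqrt{\frac{\log(Td)}{\log(T)}}.
\]
This exceeds $\sqrt3$ when $d=n$ and is unbounded when $\log d\gg\log T$.

\subsection*{Comparison with prior work for a single release}
Steinke and Ullman~\cite{SU} asked whether the factor $\sqrt{\log d}$ in the maximum error for $d$ queries can be removed. Ghazi, Kumar and Manurangsi~\cite{GKM} and Dagan and Kur~\cite{DK} removed it under $(\varepsilon,\delta)$-differential privacy, with bounds that are optimal up to constants. For the $1\times1$ workload $A=(1)$, the minimizer in Definition~\ref{def:Gamma} is $\cos(\pi y/2)$ and $\Gamma(A)=\pi$. Theorem~\ref{thm:workload} therefore gives the exact answer $(\pi+o(1))\sqrt d/\mu$ under GDP. For squared error, in contrast, Gaussian noise is known to be asymptotically optimal in high dimension among additive noises, in the senses made precise in~\cite{DSZ,WBP}.

\subsection*{Implications in other areas of mathematics}
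For $A=M_N$ and uniform $q$, the number $\mathcal E(q)/8$ is the exponential rate at which a Brownian sheet, observed on $N$ equally spaced lines, leaves $[-1,1]$. The order $\log^{3/2}(N)$ of $\Gamma(M_N)$ is thus a counterpart of Talagrand's small ball theorem~\cite{Tal}. Theorem~\ref{thm:main} gives this kind of eigenvalue an exact meaning in privacy.

\subsection{Our Techniques}
The number $\mathcal E(q)$ is the least average Fisher information, along the columns of $A$, of a noise distribution supported in the cube. Designing private noise by minimizing Fisher information is an existing idea~\cite{FS,AACKS}. We show that it gives the exact optimum over all mechanisms, including biased and data-dependent ones, and that this optimum is attained under exact GDP.

\subsubsection*{Lower bound}
We run a fingerprinting argument~\cite{BUV,DSSUV} with an arbitrary smooth test function. It shows that the slightly smoothed error of a typical counter has Fisher information at most $(1+o(1))\mu^2/d$. A cutoff then compares this error distribution with one supported in a cube.

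\subsubsection*{Finding the noise}
Independent copies of the squared eigenfunction have the right Fisher information. They do not satisfy GDP, because their support is bounded. We take a convex level set of their joint density and add an exponential tail around it, in the spirit of the $K$-norm mechanism~\cite{HT}. The Brunn--Minkowski inequality shows that the tail is negligible, and sign symmetry gives Gaussian privacy. We then put this noise at every node of a $b$-ary tree. Factorizations were composed recursively in~\cite{DMPST,AK}.

\subsubsection*{Beating Gaussian noise}
The maximum of $b$ Gaussians of variance $\sigma^2$ is typically below $\sigma\sqrt{2\log b}$ by a relative amount of order $\log\log b/\log b$. A tree of Gaussian blocks loses this saving, because its maximum follows rare blocks with unusually large noise. We reject such blocks softly, at a relative privacy cost of only $O(1/\log b)$.

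\section{Proof of the Lower Bounds}\label{sec:lower}

If $Y$ has density $p$ and $\sqrt p\in H^1$, its Fisher information along $v$ is $I_v=4\int(\partial_v\sqrt p)^2$. Integration by parts gives
\begin{equation}\label{eq:fisher}
\E\,\partial_vf(Y)\le\big(I_v\ \E f(Y)^2\big)^{1/2}
\end{equation}
for bounded Lipschitz $f$. By density, $\sqrt{I_v}$ is the supremum of $\E\,\partial_vf(Y)$ over $f\in C_c^\infty$ with $\E f(Y)^2\le1$. Throughout the paper we write
\[
s:=\mu/\sqrt d .
\]

\begin{proposition}\label{prop:lower}
Consider a sequence of instances $(A,B,d,\mu)$ of the problem of releasing $AS$, and write $\Gamma=\Gamma(A)$. For each instance let $G_0\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is invertible and $v_c^\top\Sigma^{-1}v_c\le1$ for all $c$. Suppose that
\[
s\to0,\qquad Bs\to\infty,\qquad \liminf\Gamma>0,\qquad \Gamma\sqrt d\to\infty,\qquad \E\norm{G_0}_\infty=O(\Gamma).
\]
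Then every $\mu$-GDP mechanism has error at least $(1-o(1))\Gamma/s$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The implied constants below do not depend on $\eta$, and the estimates hold far enough along the sequence. The only consequence of $\mu$-GDP that we use is that the outputs on neighboring inputs have Kullback--Leibler divergence at most $\mu^2/2$.

\smallskip\noindent\emph{Step 1: publishing the error.}
Let $H=\mathcal M(x)$ and $\tau_0=1/(\eta\mu)$. Put
\[
R'=\norm{H-AS}_\infty+\tau_0g,
\]
where $g$ is an independent standard Gaussian. For fixed $H$, the norm changes by at most $1$ between neighbors. By the chain rule, the laws of $(H,R')$ on neighbors have divergence at most $(1+\eta^2)\mu^2/2$.

\smallskip\noindent\emph{Step 2: a random input.}
For each group $c$ and counter $j$, draw an independent bias $p_{cj}$ from the density
$\varpi(p)=\eta^{-2}\cos^2(\pi p/2\eta^2)$ on $[-\eta^2,\eta^2]$. This density has Fisher information $\pi^2/\eta^4$. Given the biases, let the entries $x_{tj}\in\{\pm1\}$ be independent, with mean $p_{cj}$ when row $t$ is in group $c$.

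Let $\mathcal F_t$ be generated by $(H,R')$, the biases, and all rows other than $t$. For $t$ in group $c$, define
\[
a_{tj}:=\big\|\E[x_{tj}-p_{cj}\mid\mathcal F_t]\big\|_{L^2}.
\]
By Hoeffding's lemma and the Gibbs variational principle, the squared distance between the posterior and prior means of $x_t$ is at most twice the divergence of the posterior from the prior. So $\sum_ja_{tj}^2$ is at most twice the mutual information between $x_t$ and $(H,R')$, given the biases and the other rows. This mutual information is at most the mean divergence from the output obtained with row $t$ set to zero. Hence
\begin{equation}\label{eq:budget}
\sum_{j=1}^da_{tj}^2\le(1+\eta^2)\mu^2 .
\end{equation}

\noindent\emph{Step 3: the Fisher information is small.}
Fix $c$ and $j$, and write $v=v_c$ and $p=p_{cj}$. Let $Z$ be column $j$ of $H-AS$. Let $G=G_0/\omega$ be independent of everything else, where $\omega=s/\eta\to0$. The pair $(Z+G,R')$ has a smooth positive density. Let $I_{cj}$ be its Fisher information along $(v,0)$.

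Take $f\in C_c^\infty(\R^{k+1})$ with $\E f(Z+G,R')^2\le1$, and put
\[
u(z,r)=\E f(z+G,r),\qquad h(z,r)=\big(\E f(z+G,r)^2\big)^{1/2}.
\]
Then $\E h(Z,R')^2\le1$. Shifting $G$ by $\pm v$ multiplies its density by $\exp(\pm\xi-\frac12\operatorname{Var}\xi)$, where $\xi$ is a centered linear function of $G$ with variance at most $\omega^2$. Since $e^{\omega^2}-1-\omega^2\le\omega^4$, Cauchy--Schwarz gives
\begin{equation}\label{eq:taylor}
|u|\le h,\qquad|\partial_vu|\le\omega h,\qquad|u(z\pm v,r)-u(z,r)\mp\partial_vu(z,r)|\le\omega^2h(z,r).
\end{equation}

For $t$ in group $c$, let $r_t=(x_{tj}-p)/(1-p^2)$. Then $r_tx_{tj}=1+O(\eta^2)$. Multiply the expansion of $u(Z+x_{tj}v,R')$ by $r_t$ and take expectations:
\begin{equation}\label{eq:finger}
\E\,\partial_vu(Z,R')=\E\big[r_t\,u(Z+x_{tj}v,R')\big]-\E\big[r_t\,u(Z,R')\big]+O(\eta^2\omega+\omega^2).
\end{equation}
The remainder is $O(\eta s)$.

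Adding $x_{tj}v$ to $Z$ removes the contribution of row $t$ to the true answer. Therefore $u(Z+x_{tj}v,R')$ is $\mathcal F_t$-measurable. By~\eqref{eq:taylor} its $L^2$ norm is at most $1+2\omega$. So the first term on the right of~\eqref{eq:finger} is at most $(1+O(\eta))a_{tj}$.

We average the second term over the $B$ rows of the group. The sum $\sum_tr_t$ is the derivative in $p$ of the log-likelihood of $x$, and $(Z,R')$ depends on $p$ only through $x$. Integration by parts in $p$ gives
\[
\frac1B\Big|\E\Big[\sum_tr_t\,u(Z,R')\Big]\Big|=\frac1B\Big|\E\Big[\frac{\varpi'(p)}{\varpi(p)}\,u(Z,R')\Big]\Big|\le\frac{\pi}{\eta^2B}=o(s).
\]
The left side of~\eqref{eq:finger} equals $\E\,\partial_vf(Z+G,R')$. Taking the supremum over $f$ yields
\[
\sqrt{I_{cj}}\le(1+O(\eta))\,\frac1B\sum_ta_{tj}+O(\eta s).
\]
By~\eqref{eq:budget} and Minkowski's inequality, $\frac1d\sum_jI_{cj}\le(1+O(\eta))s^2$ for every $c$. Given any weights $q$, we can therefore fix a counter $j$ with
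\begin{equation}\label{eq:smallfisher}
\sum_cq_cI_{cj}\le(1+O(\eta))s^2 .
\end{equation}

\noindent\emph{Step 4: cutting off to a cube.}
Let $Y=Z+G$ for this counter, and let $\psi(y,r)^2$ be the density of $(Y,R')$. Put $\tau=\eta^{1/4}\Gamma/s$. By the hypotheses, $\E\norm G_\infty+\tau_0=O(\eta\Gamma/s)$. Also $\norm Y_\infty\le R'+\norm G_\infty+\tau_0|g|$. Markov's inequality gives
\[
\beta:=\Pr\big[\norm Y_\infty>R'_++\tau\big]=O(\eta^{3/4}).
\]
Let $\varrho=r_++2\tau$. Let $\vartheta(y,r)$ be $0$ for $\norm y_\infty\le r_++\tau$, be $\pi/2$ for $\norm y_\infty\ge\varrho$, and be linear in $\norm y_\infty$ in between. Set $\chi=\cos\vartheta$. We have $|\partial_{v_c}\vartheta|\le\pi/2\tau$ and
\[
(\partial(\psi\cos\vartheta))^2+(\partial(\psi\sin\vartheta))^2=(\partial\psi)^2+\psi^2(\partial\vartheta)^2 .
\]
For each $r$, the function $\chi\psi$ vanishes outside the open cube of radius $\varrho$. Apply Definition~\ref{def:Gamma}, rescaled to that cube, and integrate over $r$. Then use H\"older's inequality:
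\[
\sum_cq_cI_{cj}+\frac{\pi^2\beta}{\tau^2}\ \ge\ \mathcal E(q)\,\E\frac{\chi^2}{\varrho^2}\ \ge\ \mathcal E(q)\frac{(\E\chi^2)^3}{(\E\varrho)^2}\ \ge\ \frac{\mathcal E(q)(1-\beta)^3}{(\Err(\mathcal M)+\tau_0+2\tau)^2}.
\]
By~\eqref{eq:smallfisher}, the left side is at most $(1+O(\eta^{1/4}))s^2$. The supremum over $q$ gives $\Err(\mathcal M)\ge(1-O(\eta^{1/4}))\Gamma/s$. Since $\eta$ is arbitrary, this proves Proposition~\ref{prop:lower}.
\end{proof}

The lower bound in Theorem~\ref{thm:workload} follows by taking $\Sigma=AA^\top$.

\subsection{The counting matrix}
The next proof uses the telescoping of maxima introduced in~\cite{BDL}, on the four-ary tree of~\cite{HL}.

\begin{lemma}\label{lem:explicit}
If $N=4^m$, then $\Gamma(M_N)^2\ge2m^3/81$. In particular, $\Gamma(M_N)\ge0.096\log^{3/2}(N)$.
\end{lemma}

\begin{proof}
Take $q$ uniform and let $Y$ have density $\psi^2$, where $\psi$ is the minimizer. The minimizer is unique up to sign, so $Y$ is symmetric. Here $v_i$ is the indicator of $\{i,\dots,N\}$.

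Split $[N]$ recursively into quarters. For an internal node $u$ with children $u_0,\dots,u_3$, define
\[
\Delta_{u,0}(y)=\max_{u_2}y-\max_{u_0}y,\qquad\Delta_{u,1}(y)=\max_{u_3}y-\max_{u_1}y,
\]
and let $w_{u,0}=\one_{u_1}-\one_{u_3}$ and $w_{u,1}=\one_{u_2}-\one_{u_0}$. The vectors $w_{u,r}$ are orthogonal. The derivative $\partial_{v_i}\Delta_{u,r}$ equals $1$ when $w_{u,r}(i)=1$, and equals $0$ when $w_{u,r}(i)=-1$.

Let $\zeta(z)=\alpha\tanh(\alpha z)$ and $f_i=\sum_{u,r}w_{u,r}(i)\,\zeta(\Delta_{u,r})$. By~\eqref{eq:fisher}, $I_{v_i}\ge\E[2\partial_{v_i}f_i-f_i^2]$. Averaging over $i$ gives
\[
\mathcal E(q)\ge\sum_{u,r}\frac{|u|}{2N}\,\E\big[(\zeta'-\zeta^2)(\Delta_{u,r}(Y))\big].
\]
The weights $|u|/2N$ sum to $m$. The inequality $\coth^2z\ge z^{-2}+\frac23$ implies $\tanh^2z\le c_0|z|$ with $c_0=\sqrt{3/8}$. Hence $(\zeta'-\zeta^2)(z)\ge\alpha^2-2c_0\alpha^3|z|$. Finally,
\[
\max_uy-\frac14\sum_{l=0}^3\max_{u_l}y\ \ge\ \frac{|\Delta_{u,0}|+|\Delta_{u,1}|}4 .
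\]
Multiply by $2|u|/N$ and sum over $u$. The left side telescopes to $2(\max y-\operatorname{mean}y)$, which has expectation at most $2$. So $\mathcal E(q)\ge m\alpha^2-4c_0\alpha^3$. Take $\alpha=m/(6c_0)$.
\end{proof}

We now prove the lower bound in Theorem~\ref{thm:main}. Let $B=\lceil s^{-1}\log T\rceil$, and let $N$ be the largest power of $4$ with $NB\le n$. Then $\log N\sim\log T$. Set all rows after the first $NB$ to zero. The prefix sums at times $B,2B,\dots,NB$ form the matrix $M_NS$.

Let $G_0=Lg$, where $g$ is a standard Gaussian vector and $M_N=LR$ is the factorization in~\eqref{eq:nsr} below. Then $\E\norm{G_0}_\infty=O(\log^{3/2}N)$, which is $O(\Gamma(M_N))$ by Lemma~\ref{lem:explicit}. Proposition~\ref{prop:lower} gives
\begin{equation}\label{eq:lower}
\opt(n,d,\mu)\ge(1-o(1))\frac{\Gamma(M_N)}s\ge\big(\max\{\kappa,0.096\}-o(1)\big)\frac{\log^{3/2}(T)}s .
\end{equation}
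This argument needs only $s\to0$ and $T\to\infty$.

\subsection{Binary streams}
If $d=o(\log n)$, Theorem~\ref{thm:main} also holds for streams in $\{0,1\}^{n\times d}$ whose neighbors differ arbitrarily in one row. All our mechanisms protect any change $w\in[-1,1]^d$ to a row, so the upper bound carries over.

The lower bound uses only rows in $\{\pm1\}^d\cup\{0\}$. Replace each such row $x_t$ by $2^d$ binary rows indexed by $w\in\{\pm1\}^d$. Row $w$ equals $(\one+w)/2$ if $x_t=w$, and $(\one-w)/2$ otherwise. These rows sum to $2^{d-1}\one+x_t$, and setting $x_t$ to zero changes at most one of them. The factor $2^d$ in length changes $\log T$ by a factor $1+o(1)$.

\section{Basic Preliminaries}\label{sec:prelim}

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\bar\Phi=1-\Phi$.

\begin{definition}[Gaussian differential privacy~\cite{DRS}]\label{def:gdp}
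Two random variables $Y,Y'$ are \emph{$\mu$-close} if
\[
\Pr[Y'\in E]\le\Phi\big(\Phi^{-1}(\Pr[Y\in E])+\mu\big)
\]
for every measurable $E$, and the same holds with $Y$ and $Y'$ exchanged. A mechanism is \emph{$\mu$-GDP} if its outputs on any two neighbors are $\mu$-close.
\end{definition}

Equivalently, the two outputs are a common post-processing of $\mathcal N(0,1)$ and $\mathcal N(\mu,1)$. In particular, their divergence is at most $\mu^2/2$.

By~\cite[Theorem~1]{HKU}, for all large $b$ there are invertible matrices $L,R$ such that
\begin{equation}\label{eq:nsr}
M_b=LR,\qquad\norm R_{1\to2}\le1,\qquad\norm L_{2\to\infty}\le\frac{\log(b)}\pi+1 .
\end{equation}
The two norms are the largest Euclidean norm of a column and of a row, respectively.

We call $\xi$ \emph{$a$-subgaussian} if $\E e^{t\xi}\le e^{a^2t^2/2}$ for all real $t$. The next lemma turns a central limit theorem into an exact privacy guarantee.

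\begin{lemma}\label{lem:score}
For every $\eta>0$ there is $\delta=\delta(\eta)\in(0,1]$ with the following property. Let $Y$ have density $e^{-U}$, with $U$ locally Lipschitz, and let $\nu>0$. Suppose that the law of $\partial_vU(Y)$ is a mixture of laws of finite sums $\sum_i\xi_i$, where the $\xi_i$ are independent, symmetric and $a_i$-subgaussian, with
\[
\sum_ia_i^2\le\nu^2\qquad\text{and}\qquad\max_ia_i\le\delta\nu .
\]
Then $Y$ and $Y+v$ are $(1+\eta)\nu$-close.
\end{lemma}

\begin{proof}
Put $\mu'=(1+\eta)\nu$ and $\Xi=\partial_vU(Y)$, and let $g$ be a standard Gaussian. We first show that
\begin{equation}\label{eq:convex}
\E(\Xi-z)_+\le\E(\mu'g-z)_+\qquad\text{for all }z\in\R .
\end{equation}
We may assume that $\nu=1$ and that $\Xi$ is a single sum. By symmetry we may also assume $z\ge0$.

There is $z_0=z_0(\eta)$ such that
$\Pr[\Xi>y]\le e^{-y^2/2}\le\bar\Phi(y/\mu')$ for all $y\ge z_0$. Integrating over $y$ proves~\eqref{eq:convex} for $z\ge z_0$.

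Now let $0\le z\le z_0$. We have $\operatorname{Var}\Xi\le1$ and $\sum_i\E|\xi_i|^3=O(\delta)$. Smooth the function $(\cdot-z)_+$ at scale $\delta^{1/3}$ and apply Lindeberg's replacement argument. This gives $\E(\Xi-z)_+\le\E(g-z)_++O(\delta^{1/3})$. The difference $\E(\mu'g-z)_+-\E(g-z)_+$ has a positive minimum on $[0,z_0]$. So~\eqref{eq:convex} holds if $\delta$ is small enough.

Fix a set $E$ that is neither null nor of full measure, and put $P(t)=\Pr[Y+tv\in E]\in(0,1)$. Then $P'(t)=\E[\Xi\,\one_{\{Y+tv\in E\}}]$. Since $\Xi$ is symmetric,~\eqref{eq:convex} gives
\[
|P'(t)|\le zP(t)+\E(\mu'g-z)_+\qquad\text{for every }z .
\]
At $z=\mu'\Phi^{-1}(1-P(t))$, the right side equals $\mu'\phi(\Phi^{-1}(P(t)))$. Hence $\Phi^{-1}(P(t))$ is $\mu'$-Lipschitz in $t$, which proves the lemma.
\end{proof}

\section{Our Mechanisms and Proof of the Upper Bounds}\label{sec:upper}

We first build the noise for a fixed workload. We then extend it to long streams, and finally treat the case of few counters.

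\subsection{Noise for a fixed workload}
Fix a workload $A$ and write $\Gamma=\Gamma(A)$.

\begin{lemma}\label{lem:ground}
For every $\eta>0$ there is an even log-concave density $f$ supported in $[-1,1]^k$, with $\sqrt f\in H^1(\R^k)$, whose Fisher information along every $v_c$ is at most $(1+\eta)^2\Gamma^2$.
\end{lemma}

\begin{proof}
For positive $q$, the operator $-\sum_cq_c\partial_{v_c}^2$ is elliptic, because the $v_c$ span $\R^k$. Its principal eigenvalue is simple, so its positive normalized eigenfunction $\psi_q$ is even. A linear change of variables turns the operator into the Laplacian on a convex domain. Hence $\psi_q$ is log-concave, by the theorem of Brascamp and Lieb on first Dirichlet eigenfunctions~\cite{BL}.

Since the eigenvalue is simple, $\mathcal E$ is differentiable, and $\partial\mathcal E/\partial q_c$ is the Fisher information $I_c$ of $\psi_q^2$ along $v_c$. For $\epsilon>0$, the function $\mathcal E(q)+\epsilon\sum_c\log q_c$ attains its maximum in the open simplex. At the maximizer, $I_c+\epsilon/q_c$ does not depend on $c$. It therefore equals its $q$-average, which is $\mathcal E(q)+\epsilon N$. So $I_c\le\Gamma^2+\epsilon N$ for all $c$. Take $f=\psi_q^2$ with $\epsilon$ small.
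\end{proof}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{lemma}\label{lem:block}
Fix $\eta,\delta\in(0,1]$, and put $\lambda=(1+4\eta)\Gamma\sqrt d$ and $\theta=\eta\delta\Gamma\sqrt d$. For all large $d$ there is a random matrix $Y\in\R^{k\times d}$ with density $e^{-U}$, where $U$ is Lipschitz, such that:
\begin{enumerate}
\item $U$ is invariant under changing the sign of any column;
\item almost everywhere, the derivatives $a_{cj}=\partial_{v_ce_j^\top}U$ satisfy $\sum_ja_{cj}^2\le\lambda^2$ and $\max_j|a_{cj}|\le\delta\lambda$ for every $c$;
\item $\E\exp(\theta\norm Y_\infty)\le(4/\eta)e^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of the matrices $v_cw^\top$, where $c\in[N]$ and either $\norm w_2\le1$ or $w=\pm e_j/\delta$. It is a symmetric convex body, and its elements have entries of size at most $1/\delta$. Its support function is
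\[
h_K(\xi)=\max_c\ \max\big\{\|\xi^\top v_c\|_2,\ \delta^{-1}\|\xi^\top v_c\|_\infty\big\}.
\]

Let $F$ be the joint density of $d$ independent columns, each with the density $f$ of Lemma~\ref{lem:ground}. It is log-concave and belongs to $W^{1,1}$. Under $F$, for each $c$, the $d$ coordinates of $(\nabla\log F)^\top v_c$ are independent and identically distributed, with second moment at most $(1+\eta)^2\Gamma^2$. By the law of large numbers, their Euclidean norm divided by $\sqrt d$ converges in $L^1$ to a constant that is at most $(1+\eta)\Gamma$. Their largest absolute value has expectation $o(\sqrt d)$. Since $N$ is fixed, for large $d$ we obtain
\[
\int h_K(\nabla F)\le h:=(1+2\eta)\Gamma\sqrt d .
\]

For a convex body $C$ with outer normal $\mathbf n$, let
\[
\operatorname{Per}(C)=\int_{\partial C}h_K(\mathbf n)=\frac{\mathrm d}{\mathrm dr}\Big|_{r=0^+}\vol(C+rK).
\]
Let $C_t$ be the closure of $\{F>t\}$. The coarea formula gives $\int_0^\infty\operatorname{Per}(C_t)\,\mathrm dt\le h$, while $\int_0^\infty\vol(C_t)\,\mathrm dt=1$. So some level set $C$ has positive volume and satisfies $\operatorname{Per}(C)\le h\vol(C)$. This set is convex, lies in the unit cube, and is invariant under column sign changes. By the Brunn--Minkowski inequality, $\log\vol(C+rK)$ is concave in $r$. Hence
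\begin{equation}\label{eq:growth}
\vol(C+rK)\le e^{hr}\vol(C)\qquad\text{for all }r\ge0 .
\end{equation}

Define $D(y)=\min\{r\ge0:y\in C+rK\}$, and let $U=\lambda D$ plus a normalizing constant. Property (1) holds by symmetry. We have $h_K(\nabla D)\le1$ almost everywhere, which is (2). For $a>h$, inequality~\eqref{eq:growth} gives
\[
\vol(C)\le\int e^{-aD}=\int_0^\infty ae^{-ar}\vol(C+rK)\,\mathrm dr\le\frac a{a-h}\vol(C).
\]
Use the upper bound at $a=\lambda-\theta/\delta=(1+3\eta)\Gamma\sqrt d$ and the lower bound at $a=\lambda$. This shows that $\E e^{(\theta/\delta)D(Y)}\le(1+3\eta)/\eta\le4/\eta$. Property (3) follows because $\norm y_\infty\le1+D(y)/\delta$.
\end{proof}

Let $w\in[-1,1]^d$, and let $\epsilon_1,\dots,\epsilon_d$ be uniform random signs independent of $Y$. Property (1) gives the equality in law
\begin{equation}\label{eq:signs}
\partial_{v_cw^\top}U(Y)\overset{d}{=}\sum_{j=1}^d\epsilon_jw_ja_{cj}(Y).
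\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:workload}]
Take $\delta=\delta(\eta)$ from Lemma~\ref{lem:score}. Release $AS+\rho Y$, where $\rho=(1+\eta)\lambda/\mu$. Passing to a neighbor amounts to shifting $Y$ by some $v_cw^\top/\rho$. By~\eqref{eq:signs} and property (2), Lemma~\ref{lem:score} applies with $\nu=\lambda/\rho$, so the mechanism is $\mu$-GDP. By property (3) and Jensen's inequality, its error is at most $\rho(1+\theta^{-1}\log(4/\eta))$. Let $d\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{From one block to a long stream}
From now on $v_1,\dots,v_b$ are the columns of $M_b$.

\begin{lemma}\label{lem:tree}
Let $Y\in\R^{b\times d}$ have an even density $e^{-U}$, with $U$ locally Lipschitz. Suppose that $\partial_{v_cw^\top}U(Y)$ is $\lambda$-subgaussian for all $c$ and all $w\in[-1,1]^d$. For $\theta>0$, put
\[
\Omega=\max_j\ \E\sum_{c=1}^be^{\theta|Y_{cj}|}.
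\]
If $m\ge\delta(\eta)^{-2}$ and $n\le b^m$, then there is an online $\mu$-GDP mechanism with error at most
\[
(1+\eta)\,\frac{\lambda\sqrt m}{\mu}\cdot\frac{m\log\Omega+\log d}{\theta}.
\]
It adds data-independent noise and protects every change $w\in[-1,1]^d$ to one row of a real stream.
\end{lemma}

\begin{proof}
We may assume $n=b^m$. Identify times with words $t=t_1\cdots t_m\in[b]^m$ in lexicographic order, and write $t_{<l}=t_1\cdots t_{l-1}$. For each word $u$ of length less than $m$, draw an independent copy $Y^u$ of $Y$. Let $\rho=(1+\eta)\lambda\sqrt m/\mu$. At time $t$, release the prefix sum plus the vector with coordinates
\[
Z_{tj}=\rho\sum_{l=1}^mY^{t_{<l}}_{t_l,j}.
\]

For times $t$ and $i$ we have the identity
\[
\one[t\ge i]=\sum_{l=1}^{m-1}\one[t_{<l}=i_{<l},\ t_l>i_l]+\one[t_{<m}=i_{<m},\ t_m\ge i_m].
\]
So adding $w$ to row $i$ has the same effect as shifting at most $m$ of the matrices $Y^u$, each by some $v_cw^\top/\rho$. Along this shift, the derivative of $\sum_uU(Y^u)$ is a sum of at most $m$ independent, symmetric, $(\lambda/\rho)$-subgaussian variables. Lemma~\ref{lem:score} with $\nu=\lambda\sqrt m/\rho$ proves privacy.

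The $m$ terms of $Z_{tj}$ are independent. By Jensen's inequality,
\[
\frac\theta\rho\,\E\norm Z_\infty\le\log\sum_{j,t}\E e^{\theta|Z_{tj}|/\rho}\le\log(d\,\Omega^m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\eta$, and choose $b$ with $\Gamma(M_b)\le(\kappa+\eta)\log^{3/2}(b)$. Take $Y$ from Lemma~\ref{lem:block} with $A=M_b$ and $\delta=1$. By~\eqref{eq:signs}, it satisfies the hypothesis of Lemma~\ref{lem:tree}. Also $\Omega\le(4b/\eta)e^\theta$, and $\theta$ is a constant multiple of $\sqrt d$. Therefore $\theta^{-1}\log\Omega\le1+o(1)$ and $\theta^{-1}\log d=o(1)$.

Group the stream into batches of $\lceil1/s\rceil$ rows. There are at most $T+1$ batches. Apply Lemma~\ref{lem:tree} to the batch sums, with $m=\lceil\log_b(T+1)\rceil$. At each time, output the most recent noisy prefix sum, or zero before the first batch is complete. The delay adds at most $\lceil1/s\rceil$ to the error. The total error is at most
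\[
\big((1+\eta)(1+4\eta)+o(1)\big)\frac{\Gamma(M_b)\,m^{3/2}}s\le\big(\kappa+O(\eta)+o(1)\big)\frac{\log^{3/2}(T)}s .
\]
Let $\eta\to0$.
\end{proof}

\subsection{Few counters}
\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $b$ be a large constant. Put $\ell=\log b$ and $\sigma=\ell/\pi+1$, and take $L,R$ from~\eqref{eq:nsr}. Define $a>0$ by $b\,\phi(a)/a=1/8$. Then
\begin{equation}\label{eq:a}
a^2=2\ell-\log\ell+O(1).
\end{equation}
Set
\[
\theta=\frac{2a}\sigma,\qquad W(y)=\sum_{c=1}^b2\cosh(\theta y_c),\qquad W_0=4e^{2a^2}.
\]
To sample one column of noise, draw $y\sim\mathcal N(0,LL^\top)$ and accept it with probability $1/(1+W(y)/W_0)$. Repeat until a sample is accepted. The result has density $e^{-U_0}$, where
\[
U_0(y)=\tfrac12\|L^{-1}y\|_2^2+\log\big(1+W(y)/W_0\big)+\text{const}.
\]
Let $Y$ consist of $d$ independent such columns.

\smallskip\noindent\emph{Privacy.}
Along $v_c$, the first term of $U_0$ has second derivative $\|Re_c\|_2^2\le1$. The second term is the logarithm of a sum of exponentials whose slopes lie in $\{0,\pm\theta\}$. Its second derivative is a variance of these slopes, so it is at most $\theta^2$. Hence
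\[
U_0(y+tv_c)\le U_0(y)+t\,\partial_{v_c}U_0(y)+(1+\theta^2)t^2/2 .
\]
Integrating $e^{-U_0(y+tv_c)}$ over $y$ shows that $\partial_{v_c}U_0$ is $\sqrt{1+\theta^2}$-subgaussian. By independence of the columns, Lemma~\ref{lem:tree} applies with $\lambda=\sqrt{(1+\theta^2)d}$.

\smallskip\noindent\emph{Accuracy.}
Each coordinate of the Gaussian proposal has variance at most $\sigma^2$. Thus
\[
\Pr[\norm y_\infty>a\sigma]\le2b\,\phi(a)/a=1/4 .
\]
Outside this event, $W(y)\le\widetilde W:=2\sum_c\exp(\theta\min\{|y_c|,a\sigma\})$. For a standard Gaussian $g$,
\[
\E e^{2a\min\{|g|,a\}}=2e^{2a^2}\bar\Phi(a)+2\int_0^ae^{2az}\phi(z)\,\mathrm dz\le\frac{4e^{2a^2}\phi(a)}a=\frac{e^{2a^2}}{2b},
\]
where we substituted $a-z$ for $z$ in the integral. So $\E\widetilde W\le W_0/4$. By Markov's inequality, a proposal satisfies $W\le W_0$ with probability at least $1/2$.

The acceptance probability is therefore at least $1/4$. The tree has $O(n)$ nodes, so the expected running time is $O(nd)$. Since $W/(1+W/W_0)\le W_0$, an accepted sample satisfies $\E W\le4W_0$. Thus $\Omega\le16e^{2a^2}$.

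Take $m=\lceil\log(n)/\ell\rceil$ in Lemma~\ref{lem:tree}, and let $\eta\to0$ slowly. Since $\log d=o(m)$, we obtain the claimed error bound with
\[
\kappa_1=\frac{\sqrt{1+\theta^2}}{\ell^{3/2}}\cdot\frac{\log(16e^{2a^2})}\theta
=\frac{\sigma a}{\ell^{3/2}}\Big(1+O\Big(\frac1\ell\Big)\Big)
=\frac{\sqrt2}\pi\Big(1-\frac{\log\ell}{4\ell}+O\Big(\frac1\ell\Big)\Big).
\]
Here we used $\theta^2=O(1/\ell)$ and~\eqref{eq:a}. For a large enough constant $b$, we have $\kappa_1<\sqrt2/\pi$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Comparing its upper bound with~\eqref{eq:lower} shows that $\kappa\ge0.096$. Comparing Theorem~\ref{thm:few} with~\eqref{eq:lower} at $d=\lceil\log n\rceil$ shows that $\kappa\le\kappa_1<\sqrt2/\pi$.

\section{Exact Analysis of Gaussian Mechanisms}\label{sec:gauss}

This section proves Theorem~\ref{thm:gauss}. Put $\Lambda=\sqrt{2\log(2nd)}$. For the upper bound, add independent noise $s^{-1}Lg$ to each counter, with $L$ from~\eqref{eq:nsr}. The expected largest absolute value of $nd$ centered Gaussians of variance at most $1$ is at most $\Lambda$. So the error is at most $s^{-1}(\frac{\log n}\pi+1)\Lambda$.

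For the lower bound, we couple an arbitrary Gaussian noise with one reference process and evaluate it where the reference process is largest.

\subsection{The reference process}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\one^\perp$, let $P$ be the cyclic shift, and put $C=\Pi M_n\Pi$. For $x\perp\one$ we have $(I-P)M_nx=x$. So $C$ is the pseudoinverse of $I-P$. It is circulant, with nonzero singular values
\[
\sigma_k=\frac1{2\sin(\pi k/n)}\qquad(1\le k<n).
\]
By~\cite[Lemma~1]{HKU},
\[
V:=\frac1n\sum_k\sigma_k=\frac{\log(n)}\pi+O(1).
\]
Let $g_1,\dots,g_d$ be independent standard Gaussian vectors in $\R^n$. Define $Y_{tj}=(|C|^{1/2}g_j)_t$, where $|C|=(C^\top C)^{1/2}$. Each $Y_{tj}$ has variance $V$.

\begin{lemma}\label{lem:reference}
As $n\to\infty$, uniformly in $d$, we have $\E\norm Y_\infty\ge(1-o(1))\sqrt V\Lambda$.
\end{lemma}

\begin{proof}
For $1\le\Delta\le n/2$, the covariance of $Y_{tj}$ and $Y_{t+\Delta,j}$ is
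\[
\frac2n\sum_{1\le k\le n/2}\sigma_k\cos(2\pi k\Delta/n)+O(1).
\]
In this range, $\sigma_k=\frac n{2\pi k}+O(1)$ is decreasing in $k$. The terms with $k\le n/\Delta$ contribute at most $\frac1\pi\log(n/\Delta)+O(1)$. The other terms contribute $O(1)$, by Abel summation. Hence
\begin{equation}\label{eq:increment}
\E(Y_{tj}-Y_{t+\Delta,j})^2\ge\tfrac2\pi\log\Delta-O(1).
\end{equation}

Fix $m$, and put $a=\lfloor n^{1/(m+1)}\rfloor$ and $b=\lfloor a/4\rfloor$. Consider the times $1+\sum_{l=1}^m2c_la^{m+1-l}$ with digits $0\le c_l<b$. If two of them first differ in digit $l$, their distance lies between $a^{m+1-l}$ and $n/2$.

Take $d$ disjoint $b$-ary trees of depth $m$ with independent standard Gaussian edge weights. Let $Q$ be the largest weight of a root-to-leaf path. By~\eqref{eq:increment}, the increments of $Y$ at the chosen times dominate those of the path weights multiplied by $(\frac1\pi\log a-O(1))^{1/2}$. The same holds between different counters, where the increments have variance $2V$. The Sudakov--Fernique inequality gives
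\[
\E\norm Y_\infty\ge\big(\tfrac1\pi\log a-O(1)\big)^{1/2}\,\E Q .
\]

Fix $\epsilon\in(0,1)$ and let $z=(1-\epsilon)\sqrt{2\log(b^md)/m}$. For large $n$ we have $b\bar\Phi(z)\ge d^{-1/m}$. So each internal node has a child edge of weight at least $z$ with probability at least $d^{-1/m}/2$. Descending greedily, each tree has a path of weight at least $mz$ with probability at least $2^{-m}/d$. Therefore
\[
\Pr[Q\ge mz]\ge1-\exp(-2^{-m}).
\]
Since $Q$ is $\sqrt m$-Lipschitz in the edge weights, Gaussian concentration gives $\E Q\ge mz-O_m(1)$. It follows that $\E\norm Y_\infty\ge\big((1-\epsilon)\frac m{m+1}-o(1)\big)\sqrt V\Lambda$. Let $\epsilon\to0$ and $m\to\infty$.
\end{proof}

Let $(t^*,j^*)$ be the position of the largest $|Y_{tj}|$, which is almost surely unique for $n\ge3$. Let $\epsilon^*$ be the sign of that entry. Define the $n\times n$ matrix
\[
X_0=\E\big[\epsilon^*e_{t^*}g_{j^*}^\top\big].
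\]
By cyclic symmetry, $X_0$ is circulant. The variables $\langle g_j,\one\rangle$ are independent of $Y$, so $X_0\one=0$. Let $\chi_k$, for $1\le k<n$, be the eigenvalue of $X_0$ at frequency $k$.

\begin{lemma}\label{lem:aligned}
With $\alpha=\Lambda/(n\sqrt V)$, we have $\sum_k(|\chi_k|\sigma_k)^{2/3}\ge(1-o(1))\,\alpha^{2/3}\,nV$.
\end{lemma}

\begin{proof}
All rows of $X_0$ have the same norm $r$. Let $u_t$ be a unit vector in the direction of row $t$. Then
\[
nr=\E\big[\epsilon^*\langle u_{t^*},g_{j^*}\rangle\big]\le\E\max_{t,j}|\langle u_t,g_j\rangle|\le\Lambda .
\]
Thus $\sum_k|\chi_k|^2=nr^2\le\Lambda^2/n$. On the other hand, Lemma~\ref{lem:reference} gives
\[
\sum_k\sqrt{\sigma_k}\,\operatorname{Re}\chi_k=\tr(|C|^{1/2}X_0^\top)=\E\norm Y_\infty\ge(1-o(1))\sqrt V\Lambda .
\]
Expanding the square, we get $\sum_k|\chi_k-\alpha\sqrt{\sigma_k}|^2=o(\Lambda^2/n)$.

Write $\chi_k=\alpha\sqrt{\sigma_k}(1+z_k)$. Then $\sum_k\sigma_k|z_k|^2=o(nV)$, and so $\sum_k\sigma_k|z_k|=o(nV)$ by Cauchy--Schwarz. The lemma follows from $|1+z|^{2/3}\ge1-|z|$.
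\end{proof}

\subsection{Arbitrary Gaussian noise}
Identify $\R^{n\times d}$ with $\R^n\otimes\R^d$. The covariance of a $\mu$-GDP Gaussian mechanism is invertible, because the differences between neighboring answers span this space. Write the noise as $Lg$, where $L$ is now an invertible $nd\times nd$ matrix and $g=(g_1,\dots,g_d)$. Put $R=L^{-1}(M_n\otimes I_d)$. Privacy implies $\norm{R(e_t\otimes w)}_2\le\mu$ for all $w\in\{\pm1\}^d$. Averaging the square over $w$ and summing over $t$ gives
\begin{equation}\label{eq:frob}
\norm R_F\le\mu\sqrt n .
\end{equation}

Let $X=\E[\epsilon^*(e_{t^*}\otimes e_{j^*})g^\top]$. The law of $g$ is invariant under permuting the $g_j$ and changing their signs. It follows that $X=\frac1dX_0\otimes I_d$. For every orthogonal matrix $O$,
\[
\E\norm{Lg}_\infty=\E\norm{LOg}_\infty\ge\E\big[\epsilon^*(LOg)_{t^*j^*}\big]=\tr(X^\top LO).
\]
Let $\norm\cdot_{S_p}$ denote the $\ell_p$ quasi-norm of the singular values. Maximizing over $O$ shows that $\E\norm{Lg}_\infty\ge\|X^\top L\|_{S_1}$.

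Since $X_0$ is circulant and $X_0\one=0$, we have $X_0^\top=X_0^\top\Pi$. Therefore
\[
(X^\top L)\,R\,(\Pi\otimes I_d)=\tfrac1d(X_0^\top C)\otimes I_d .
\]
H\"older's inequality for singular values~\cite{Bha} states that $\norm{EF}_{S_{2/3}}\le\norm E_{S_1}\norm F_{S_2}$. The exponent $2/3$ also appears in lower bounds for Laplace factorizations~\cite{LMW}. Combining this inequality with~\eqref{eq:frob} and Lemma~\ref{lem:aligned}, we obtain
\[
\mu\sqrt n\ \E\norm{Lg}_\infty\ \ge\ \sqrt d\,\Big(\sum_k(|\chi_k|\sigma_k)^{2/3}\Big)^{3/2}\ \ge\ (1-o(1))\sqrt d\,\alpha\,(nV)^{3/2}=(1-o(1))\sqrt{dn}\ V\Lambda .
\]
Since $V\sim\log(n)/\pi$ and $\Lambda\sim\sqrt{2\log(nd)}$, this concludes the proof of Theorem~\ref{thm:gauss}.\qed

\subsection{Discussion}
Theorem~\ref{thm:gauss} shows that no factorization can improve the leading term of the maximum error of the square root mechanisms. Any such improvement must leave the Gaussian class, and Theorem~\ref{thm:main} says exactly how much can be gained for many counters.

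Three questions remain open. The first is the numerical value of $\kappa$; each eigenvalue $\Gamma(M_b)$ gives an upper bound on it. The second is whether $\kappa$ is also the optimal constant for a single counter. The third is whether $\kappa$ can be attained when the stream is chosen adaptively, as it is in private training.

\begin{thebibliography}{99}
\bibitem{AACKS} W.~Alghamdi, S.~Asoodeh, F.~P. Calmon, O.~Kosut, and L.~Sankar. Schr\"odinger mechanisms: Optimal differential privacy mechanisms for small sensitivity. In \emph{ISIT}, 2023.
\bibitem{AK} P.~Arkhipov and N.~P. Kalinin. Improved error bounds for pure differentially private continual counting via matrix factorization. arXiv:2607.08963, 2026.
\bibitem{BDL} K.~Bairaktari, M.~E. Dahl, and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{Bha} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
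\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.
\bibitem{BUV} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. In \emph{STOC}, 2014.
\bibitem{CSS} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.}, 14(3), 2011.
\bibitem{DK} Y.~Dagan and G.~Kur. A bounded-noise mechanism for differential privacy. In \emph{COLT}, 2022.
\bibitem{DRS} J.~Dong, A.~Roth, and W.~J. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. Ser. B}, 84(1):3--37, 2022.
\bibitem{DSZ} J.~Dong, W.~J. Su, and L.~Zhang. A central limit theorem for differentially private query answering. In \emph{NeurIPS}, 2021.
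\bibitem{DMPST} K.~Dvijotham, H.~B. McMahan, K.~Pillutla, T.~Steinke, and A.~Thakurta. Efficient and near-optimal noise generation for streaming differential privacy. In \emph{FOCS}, 2024.
\bibitem{DNPR} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.
\bibitem{DSSUV} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.
\bibitem{FS} F.~Farokhi and H.~Sandberg. Ensuring privacy with constrained additive noise by minimizing Fisher information. \emph{Automatica}, 99:275--288, 2019.
\bibitem{FHU} H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay. Constant matters: Fine-grained error bound on differentially private continual observation. In \emph{ICML}, 2023.
\bibitem{GKM} B.~Ghazi, R.~Kumar, and P.~Manurangsi. On avoiding the union bound when answering multiple differentially private queries. In \emph{COLT}, 2021.
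\bibitem{HT} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.
\bibitem{HL} C.~Harrison and E.~Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.
\bibitem{HKU} M.~Henzinger, N.~P. Kalinin, and J.~Upadhyay. Normalized square root: Sharper matrix factorization bounds for differentially private continual counting. arXiv:2509.14334, 2025.
\bibitem{HUU} M.~Henzinger, J.~Upadhyay, and S.~Upadhyay. Almost tight error bounds on differentially private continual counting. In \emph{SODA}, 2023.
\bibitem{LMHMR} C.~Li, G.~Miklau, M.~Hay, A.~McGregor, and V.~Rastogi. The matrix mechanism: Optimizing linear counting queries under differential privacy. \emph{VLDB J.}, 24:757--781, 2015.
\bibitem{LMW} H.~Lin, V.~Mirrokni, and D.~P. Woodruff. A near-optimal lower bound for prefix-matrix factorizations. arXiv:2608.08238, 2026.
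\bibitem{SU} T.~Steinke and J.~Ullman. Between pure and approximate differential privacy. \emph{J. Priv. Confid.}, 7(2), 2016.
\bibitem{Tal} M.~Talagrand. The small ball problem for the Brownian sheet. \emph{Ann. Probab.}, 22:1331--1354, 1994.
\bibitem{WBP} Y.~Wei, A.~Bienstock, and A.~Polychroniadou. Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy. arXiv:2606.08681, 2026.
\end{thebibliography}

\end{document}
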